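\documentclass[11pt,a4paper]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage{paralist}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\p}{\overset{\Pr}{\to}}
\newcommand{\op}{\overset{\Pr^*}{\to}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{cond}[lem]{Condition}
\numberwithin{equation}{section}

\title{A short proof of the equivalence between conditional and joint unconditional bootstrap consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a stochastic process with bounded sample paths, bootstrap consistency can be expressed in two ways: conditionally on the data, through the bounded Lipschitz distance, or unconditionally, through joint weak convergence of the process and two of its replicates. B\"ucher and Kojadinovic showed that the two agree, by a reduction to finite-dimensional marginals and a separate study of the measurable case. This note gives a direct proof of about one page. Hoeffding's second-moment computation is applied to measurable minorants, where it needs no correction for non-measurability. One finite partition of unity then yields both the uniformity over Lipschitz functions and the joint convergence of any number of replicates. The proof uses nothing beyond Fubini's theorem and the Portmanteau Theorem, and it is valid in every metric space when the limit is separable. The corresponding equivalences for statistics in separable metric spaces follow from the same argument.
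\end{abstract}

\section{Introduction}

A resampling scheme is useful when its replicates imitate independent copies of the quantity $\G_n$ whose law is sought. The traditional way of making this precise is to require that the law of a replicate given the data approach the weak limit of $\G_n$. When $\G_n$ takes its values in the space $\ell^\infty(T)$ of bounded functions on a set $T$, it is typically not Borel measurable. Following \cite{GinZin90}, one then asks that conditional outer expectations of bounded Lipschitz functions converge uniformly, and that the replicate be asymptotically measurable. The main result of \cite{BucKoj19}, their Lemma~3.1, states that this holds if and only if $\G_n$ and two replicates converge jointly to independent copies of one limit.

For measurable maps, the idea of using two replicates is due to \cite{Hoe52}; see also \citet[Theorem~5.1]{ChuRom13} and, for separable metric spaces, \citet[Lemma~4.1]{DumZer13}. The proof of B\"ucher and Kojadinovic has three layers. First, the bounded Lipschitz distance is shown to metrize weak convergence of deterministic and of random measures, by the theorems of Ulam and Arzel\`a--Ascoli \citep[as in][Theorem~11.3.3]{Dud02}. Second, this is combined with Hoeffding's computation and a convergence criterion for product spaces \citep[Corollary~1.4.5]{VanWel96} to settle the measurable case. Third, the result is lifted from finite-dimensional marginals to $\ell^\infty(T)$ by the theory of asymptotic tightness and equicontinuity, along the lines of \citet[Theorem~2.9.6]{VanWel96}. As reported by \cite{Koj26}, a form of Hoeffding's trick also appears as Lemma~1.13.4 in \cite{VanWel23}. We have not had access to that text. We therefore cannot compare proofs with it, and we claim no priority for the statement in general metric spaces.

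The purpose of this note is to show that the three layers can be replaced by one short argument. Its starting point is that sums and products of nonnegative measurable minorants are again measurable minorants. This gives only one-sided bounds, but one side is enough at every step. A variance needs only an upper bound. Weak convergence needs only lower bounds on inner expectations. Finally, an upper bound for a test function $h$ is a lower bound for $1-h$. The passage from single test functions to all of them is made by a finite partition of unity, a classical device for which we claim no originality. Proceeding one replicate at a time is in the spirit of the alternative argument that \cite{DumZer13} give for their lemma. What we contribute is the one-sided arrangement of these ideas.

Section~\ref{sec:main} contains the result and its complete proof. The next two sections are complements. Section~\ref{sec:proc} examines what ``identically distributed'' must mean for non-measurable replicates, and Section~\ref{sec:sep} recovers the results of \cite{BucKoj19} on separable spaces. A few remarks close the note.

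Throughout, $Qf=\int f\,dQ$, and $\p$ and $\op$ stand for convergence in probability and in outer probability. For arbitrary maps $V_n$ into a metric space and a Borel probability measure $P$, we write $V_n\leadsto P$ if $\Ex^*H(V_n)\to PH$ for every bounded continuous $H$. Replacing $H$ by $-H$ shows that inner expectations then have the same limit. In particular, $V_n$ is then \emph{asymptotically measurable}, that is, $\Ex^*H(V_n)-\Ex_*H(V_n)\to0$ for all such $H$.

\section{Equivalent statements of bootstrap consistency in arbitrary metric spaces}
\label{sec:main}

We use the customary product model, in which $\omega_0$ generates the data $X_n$ and $\omega_i$ generates the weights $W_n^{(i)}$ of the $i$th replicate.

\begin{cond}[Resampling mechanism]\label{cond:main}
Let $(\Db,d)$ be a metric space and let $Q$ be a Borel probability measure concentrated on a closed separable subset of $\Db$. The underlying probability space is a product $(\Omega,\Pr)=\prod_{i\ge0}(\Omega_i,\Pr_i)$ whose factors with $i\ge1$ are copies of one another. The map $\G_n:\Omega\to\Db$ depends only on $\omega_0$ and satisfies $\G_n\leadsto Q$. Its replicates are $\G_n^{(i)}(\omega)=g_n(\omega_0,\omega_i)$, $i\ge1$, for some map $g_n:\Omega_0\times\Omega_1\to\Db$. No measurability is required of $\G_n$ or $g_n$.
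\end{cond}

Every tight $Q$ qualifies. Powers of $\Db$ carry the sum metric, and separability makes $Q^{\otimes M}$ a Borel measure on $\Db^M$. Let $\BL_1(\Db)$ be the set of $1$-Lipschitz functions from $\Db$ to $[-1,1]$. Let $\Lc(\Db)$ be the set of all Lipschitz functions from $\Db$ to $[0,1]$, and put $\Lc_1(\Db)=\Lc(\Db)\cap\BL_1(\Db)$. We write $\Ex_i$ for integration over $\omega_i$ with the other coordinates held fixed, and $\Ex_1^*$ and $\Ex_{1*}$ for the corresponding outer and inner integrals over $\omega_1$.

Any map $Y:\Omega\to[0,1]$ has a measurable minorant $Y_*$ with $0\le Y_*\le Y$ everywhere and $\Ex Y_*=\Ex_*Y$: take the supremum of a maximizing sequence of nonnegative minorants. If $Y$ depends only on certain coordinates, we choose $Y_*$ to depend only on these, by integrating out the others. The majorant $Y^*=1-(1-Y)_*$ satisfies $\Ex Y^*=\Ex^*Y$. For $f\in\Lc(\Db)$, put
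\[
\hat Q_nf=\Ex_1\{f(\G_n^{(1)})_*\},
\]
a measurable function of $\omega_0$ with values in $[0,1]$. By symmetry, we may take $f(\G_n^{(i)})_*$ to be $f(\G_n^{(1)})_*$ with $\omega_i$ substituted for $\omega_1$. Fubini's theorem then gives
\begin{equation}\label{eq:fubini}
\Ex\{U f(\G_n^{(i)})_*\}=\Ex(U\,\hat Q_nf)
\quad\text{for every measurable } U=U(\omega_0,\dots,\omega_{i-1})\in[0,1].
\end{equation}

\begin{lem}[Conditional and unconditional formulations]\label{lem:main}
Under Condition~\ref{cond:main}, the following assertions, in which $n\to\infty$, are equivalent:
\begin{compactenum}[(a)]
\item $(\G_n,\G_n^{(1)},\G_n^{(2)})\leadsto Q^{\otimes3}$ in $\Db^3$.
\item $(\G_n,\G_n^{(1)},\dots,\G_n^{(M)})\leadsto Q^{\otimes(M+1)}$ in $\Db^{M+1}$ for every $M\ge2$.
\item $\G_n^{(1)}$ is asymptotically measurable and
\begin{equation}\label{eq:BL}
\sup_{h\in\BL_1(\Db)}\big|\Ex_1^*h(\G_n^{(1)})-Qh\big|\op0.
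\end{equation}
\item $\hat Q_nf\p Qf$ for every $f\in\Lc(\Db)$.
\end{compactenum}
\end{lem}

\noindent Two comments are in order.
\begin{compactitem}
\item For $\Db=\ell^\infty(T)$ and tight $Q$, the equivalence of $(a)$, $(b)$ and $(c)$ is Lemma~3.1 of \cite{BucKoj19}. There, $\Ex_1^*h(\G_n^{(1)})$ is written $\Ex\{h(\G_n^{(1)})^{1*}\mid X_n\}$. Their wording of the assumption on the weights is discussed in Section~\ref{sec:proc}.
\item Assertion~$(d)$ is the pivot of the proof. It concerns one test function at a time and involves only bounded measurable variables, so the convergence in it is also convergence in mean.
\end{compactitem}

\medskip
We use one fact from the theory of weak convergence, namely the following part of the Portmanteau Theorem \citep[Theorem~1.3.4, (i) and (vii), after rescaling]{VanWel96}. For maps $V_n$ into a metric space $\Db'$ and a Borel probability measure $P$ on $\Db'$,
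\begin{equation}\label{eq:port}
V_n\leadsto P\quad\Longleftrightarrow\quad \liminf_{n\to\infty}\Ex_*H(V_n)\ge PH\ \text{ for every }H\in\Lc_1(\Db').
\end{equation}
The only approximation that we need is the following.

\begin{lem}\label{lem:part}
For every $\eps>0$, there are $y_1,\dots,y_m\in\Db$ and $\phi_1,\dots,\phi_m\in\Lc(\Db)$ such that, for all $h\in\Lc_1(\Db)$,
\begin{equation}\label{eq:part}
h\ge\sum_{j=1}^m h(y_j)\,\phi_j-\eps
\qquad\text{and}\qquad
\sum_{j=1}^m h(y_j)\,Q\phi_j\ge Qh-2\eps.
\end{equation}
\end{lem}

\begin{proof}
By separability, some finite union $B$ of balls of radius $\eps/2$, with centers $y_1,\dots,y_m$, has $Q(B)\ge1-\eps$. Define the Lipschitz functions
\[
\psi_j=\max\{2-2d(\cdot,y_j)/\eps,\,0\},\qquad \phi_j=\psi_j/\max(1,\psi_1+\dots+\psi_m).
\]
The sum $s=\sum_j\phi_j$ is at most $1$ and equals $1$ on $B$, so that $h\ge sh$ and $Q(sh)\ge Qh-\eps$. Since $\phi_j$ vanishes at distance $\eps$ or more from $y_j$, we also have $|sh-\sum_jh(y_j)\phi_j|\le\eps$. Both inequalities follow.
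\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
$(b)\Rightarrow(a)$: take $M=2$.

\smallskip
$(a)\Rightarrow(d)$: the product $f(\G_n^{(1)})_*\,f(\G_n^{(2)})_*$ is a measurable minorant of $f(\G_n^{(1)})f(\G_n^{(2)})$. By~\eqref{eq:fubini} with $i=2$ and then $i=1$, its expectation is $\Ex\{(\hat Q_nf)^2\}$. Since $\Ex(\hat Q_nf)=\Ex_*f(\G_n^{(1)})$, Assertion~$(a)$ yields
\[
\Ex\{(\hat Q_nf-Qf)^2\}\le\Ex_*\{f(\G_n^{(1)})f(\G_n^{(2)})\}-2\,Qf\;\Ex_*f(\G_n^{(1)})+(Qf)^2\to0.
\]

$(c)\Rightarrow(d)$: from $\hat Q_nf\le\Ex_1^*f(\G_n^{(1)})\le\Ex_1\{f(\G_n^{(1)})^*\}$, we get
\[
|\hat Q_nf-Qf|\le\big|\Ex_1^*f(\G_n^{(1)})-Qf\big|+\Ex_1\{f(\G_n^{(1)})^*-f(\G_n^{(1)})_*\}.
\]
The first term tends to zero in outer probability by~\eqref{eq:BL}, as a positive multiple of $f$ belongs to $\BL_1(\Db)$. The second tends to zero in mean by asymptotic measurability.

\smallskip
For the last two implications, fix $\eps>0$ and take $y_j,\phi_j$ from Lemma~\ref{lem:part}.

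\smallskip
$(d)\Rightarrow(b)$: we add one replicate at a time. Let $M\ge1$ and suppose that
\[
V_n=(\G_n,\G_n^{(1)},\dots,\G_n^{(M-1)})\leadsto Q^{\otimes M},
\]
which for $M=1$ is part of Condition~\ref{cond:main}. Let $H\in\Lc_1(\Db^{M+1})$. Every section $H(v,\cdot)$ is in $\Lc_1(\Db)$. By the first inequality in~\eqref{eq:part}, $\sum_jH(V_n,y_j)_*\,\phi_j(\G_n^{(M)})_*-\eps$ is therefore a measurable minorant of $H(V_n,\G_n^{(M)})$. Using in turn~\eqref{eq:fubini}, Assertion~$(d)$ with the convergence of $V_n$, and the second inequality in~\eqref{eq:part}, we obtain
\begin{align*}
\Ex_*H(V_n,\G_n^{(M)})&\ge\sum_j\Ex\{H(V_n,y_j)_*\,\hat Q_n\phi_j\}-\eps\\
&\to\int\sum_jH(v,y_j)\,Q\phi_j\;dQ^{\otimes M}(v)-\eps\ \ge\ Q^{\otimes(M+1)}H-3\eps.
\end{align*}
As $\eps$ is arbitrary, \eqref{eq:port} gives $(V_n,\G_n^{(M)})\leadsto Q^{\otimes(M+1)}$.

\smallskip
$(d)\Rightarrow(c)$: asymptotic measurability follows from $(b)$, which has just been proved. Put $\Delta_n=\sum_j|\hat Q_n\phi_j-Q\phi_j|$. For $h\in\Lc_1(\Db)$, the variable $\sum_jh(y_j)\,\phi_j(\G_n^{(1)})_*-\eps$ is a measurable minorant of $h(\G_n^{(1)})$. Hence, for every $\omega_0$,
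\[
\Ex_1^*h(\G_n^{(1)})\ge\Ex_{1*}h(\G_n^{(1)})\ge\sum_jh(y_j)\,\hat Q_n\phi_j-\eps\ge Qh-3\eps-\Delta_n.
\]
The bound on the inner integral, applied to $1-h$, reads $\Ex_1^*h(\G_n^{(1)})\le Qh+3\eps+\Delta_n$. Every element of $\BL_1(\Db)$ is of the form $2h-1$ with $h\in\Lc_1(\Db)$, so the supremum in~\eqref{eq:BL} is at most $6\eps+2\Delta_n$. Since $\Delta_n\p0$ by $(d)$ and $\eps$ is arbitrary, \eqref{eq:BL} follows.
\end{proof}

\section{Identically distributed replicates in the space of bounded functions}
\label{sec:proc}

Condition~\ref{cond:main} expresses that the weights are identically distributed by taking the factors $\Omega_1,\Omega_2,\dots$ to be copies of one another. \cite{BucKoj19} do not spell out this convention. Their proof of $(c)\Rightarrow(b)$ does, however, treat the replicates as identically distributed, in order to transfer weak convergence from the first to the others.

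For non-measurable maps, this requires more than equality of the laws of the weights. Take $A\subset[0,1]$ such that both $A$ and $A^c=[0,1]\setminus A$ have outer Lebesgue measure one. Let $\Omega_1=A$ and $\Omega_i=A^c$ for $i\ge2$, with the traces of Lebesgue measure, so that all the weights $W_n^{(i)}=\omega_i$ are uniform on $[0,1]$. Let $T=A^c$, $\G_n=0$ and $\G_n^{(i)}(t)=\mathbf 1(W_n^{(i)}=t)$. Then $\G_n^{(1)}=0$, so $(c)$ holds with $Q=\delta_0$. But $\|\G_n^{(2)}\|_\infty=1$, so $(a)$ fails.

Some convention is thus unavoidable. To confirm that ours loses nothing, we check that the proof also works under just the properties that B\"ucher and Kojadinovic use: the marginals are measurable functions of the data and the weights, and the replicates have equal outer expectations.

\begin{cor}\label{cor:proc}
Let $\Db=\ell^\infty(T)$ and let $Q$ be tight. In Condition~\ref{cond:main}, allow the factors $\Omega_i$ to be arbitrary, and let $\G_n^{(i)}=\gamma_n(X_n,W_n^{(i)})$, where $X_n$ is a random variable on $\Omega_0$ and the $W_n^{(i)}$ are random variables on the $\Omega_i$ with a common law. Suppose that $(x,w)\mapsto\gamma_n(x,w)(t)$ is measurable for each $t\in T$, and that $\Ex^*H(\G_n^{(i)})$ does not depend on $i$ for bounded continuous $H$. Then Assertions~$(a)$--$(d)$ remain equivalent.
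\end{cor}

\begin{proof}
The proof of $(c)\Rightarrow(d)$ involves only the first replicate, and $(d)$ implies $\G_n^{(1)}\leadsto Q$ by~\eqref{eq:port}. Under any of the four assertions, we therefore have $\G_n^{(i)}\leadsto Q$ for all $i$. The equality of the factors was used only in~\eqref{eq:fubini}, where an error tending to zero uniformly in $U$ is harmless. It thus suffices to show that $\Ex_i\{f(\G_n^{(i)})_*\}-\hat Q_nf\to0$ in mean for $f\in\Lc(\Db)$.

Choose a compact $K$ with $Q(K)\ge1-\eps$. By the Stone--Weierstrass theorem and truncation, there is a continuous function $u:\Db\to[0,1]$ of finitely many coordinates with $|f-u|\le\eps$ on $K$. The variable $u(\G_n^{(i)})$ is a measurable function of $(X_n,W_n^{(i)})$, so $\Ex_iu(\G_n^{(i)})$ does not depend on $i$. Moreover,
\[
\Ex\big|f(\G_n^{(i)})_*-u(\G_n^{(i)})\big|\le\Ex^*f(\G_n^{(i)})-\Ex_*f(\G_n^{(i)})+\Ex^*|f-u|(\G_n^{(i)})\to Q|f-u|\le2\eps.
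\]
Using this for $i$ and for $1$ gives $\limsup_n\Ex|\Ex_i\{f(\G_n^{(i)})_*\}-\hat Q_nf|\le4\eps$.
\end{proof}

\section{Statistics in separable metric spaces}
\label{sec:sep}

For measurable statistics, no product structure is needed, and the same argument gives Lemma~2.2 of \cite{BucKoj19}. Write $d_\BL(P,Q)=\sup_{h\in\BL_1(\Db)}|Ph-Qh|$, and let $d_K$ be the supremum distance between distribution functions on $\R^r$.

\begin{cor}\label{cor:sep}
Let $\Db$ be separable and let $S_n=S_n(X_n)$ be $\Db$-valued statistics with laws $P_n\leadsto Q$. Let $S_n^{(1)},S_n^{(2)},\dots$ be conditionally i.i.d.\ given $X_n$, with regular conditional distribution $\hat Q_n$, and let $\hat Q_{n,M}$ be the empirical distribution of the first $M$ of them. Then Assertions~$(a)$ and $(b)$, with $S$ in place of $\G$, are equivalent to each of
\[
d_\BL(\hat Q_n,P_n)\p0\ \text{ as }n\to\infty,
\qquad\qquad
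d_\BL(\hat Q_{n,M},P_n)\p0\ \text{ as }n,M\to\infty.
\]
If $\Db=\R^r$ and $Q$ has a continuous distribution function, $d_\BL$ may be replaced by $d_K$.
\end{cor}

\begin{proof}
The distances are measurable, being suprema over countable families. For $d_K$, use rational points. For $d_\BL$, use the functions $1\wedge\min_{j\le k}\{q_j+d(\cdot,x_j)\}$, with $(x_j)$ a fixed dense sequence and $q_j\in[-1,1]$ rational; every element of $\BL_1(\Db)$ is a pointwise limit of these.

Minorants can now be dropped. By conditional independence, \eqref{eq:fubini} holds when $U$ is a measurable function of $X_n,S_n^{(1)},\dots,S_n^{(i-1)}$. The proofs of $(b)\Rightarrow(a)\Rightarrow(d)\Rightarrow(b)$ thus apply unchanged. The computation in $(d)\Rightarrow(c)$ shows that every Borel probability measure $P$ satisfies
\[
d_\BL(P,Q)\le6\eps+2\sum_j|P\phi_j-Q\phi_j|.
\]
Hence random measures tend to $Q$ in $d_\BL$ in probability if and only if their integrals of each $f\in\Lc(\Db)$ tend to $Qf$ in probability. In particular, $d_\BL(P_n,Q)\to0$, and the first convergence in the statement is equivalent to $(d)$. So is the second, because $\Ex\{(\hat Q_{n,M}f-\hat Q_nf)^2\}\le1/M$.

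Finally, weak convergence to a law on $\R^r$ with continuous distribution function is equivalent to convergence in $d_K$ \citep[Lemma~2.11]{Van98}. The two distances therefore define the same neighborhoods of $Q$, and the same notion of convergence in probability to $Q$.
\end{proof}

\section{Concluding remarks}

The proof of Lemma~\ref{lem:main} shows where each hypothesis is needed.
\begin{compactitem}
\item The space and the limit enter only through separability of $Q$, which provides the product measures and the finitely many balls of Lemma~\ref{lem:part}. Neither compactness, completeness nor the coordinates of $\ell^\infty(T)$ play a role.
\item Asymptotic measurability is used once, in $(c)\Rightarrow(d)$, to compare a majorant with a minorant. Hoeffding's computation does not need it.
\item The convergence of $\G_n$ serves only to start the induction in $(d)\Rightarrow(b)$. Assertion~$(d)$ already follows from $(\G_n^{(1)},\G_n^{(2)})\leadsto Q\otimes Q$, and $\G_n$ could be replaced by any function of the data with a separable weak limit, with the obvious change in the first factor of the limits.
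\end{compactitem}

\end{document}
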